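\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\BA}{\mathbf A}
\newcommand{\BH}{\mathbf H}
\newcommand{\GH}{\mathfrak H}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\CV}{\mathcal V}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CW}{\mathcal W}
\newcommand{\CJ}{\mathcal J}
\newcommand{\om}{\omega}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jxi}{\langle\xi\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

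\begin{document}

\title[Completeness for irreversible quantum graphs]
{Asymptotic completeness and absence of singular continuous spectrum
in Smilansky's model of irreversible quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smilansky's model couples a particle on a metric graph to harmonic
oscillators through the vertex conditions. We prove that its
Hamiltonian has no singular continuous spectrum. This holds for every
finite graph, any finite number of oscillators and all values of the
coupling constants, including the critical ones. Even for one
oscillator on the line this answers a question of Naboko and Solomyak.
We also prove asymptotic completeness: every state orthogonal to the
eigenvectors splits into a free wave on the infinite edges and explicit
waves which collapse onto the critically and supercritically coupled
vertices. The multiplicity of the absolutely continuous spectrum follows
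in full generality. For the line we show that the scattering matrix has
a defect of unitarity of rank exactly one when $\alpha\ge\sqrt2$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\Gamma$ be a metric graph with finitely many edges, of which
$L\ge0$ are half-lines, called leads. Let $\CV$ be its set of vertices
and $d_v$ the degree of $v\in\CV$. The subject of this paper is the
operator $\BA_\alpha$ in $\GH=L^2(\Gamma\times\R^K)$ given by the
expression
\begin{equation}\label{expr}
-U''_{xx}+hU,\qquad h=-\tfrac12\Delta_q+V(q),\qquad
V(q)=\tfrac12\sum_{k=1}^K\nu_k^2q_k^2,
\end{equation}
on functions which are continuous in $x$ and satisfy
\begin{equation}\label{match}
[U'_x](v,q)=(\alpha_v\cdot q)\,U(v,q),\qquad v\in\CV.
\end{equation}
Here $[\,\cdot\,](v)$ is the sum of the outgoing derivatives at $v$. The
frequencies $\nu_k>0$ and the vectors $\alpha_v\in\R^K$ are arbitrary.
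Thus a vertex may be coupled to several oscillators, and an oscillator
to several vertices.

The model is due to Smilansky \cite{Sm}, and its rigorous study began
with Solomyak \cite{S1}. The basic example is
\begin{equation}\label{line}
\Gamma=\R,\qquad \CV=\{0\},\qquad K=1,\qquad \nu_1=1,\qquad \alpha\ge0.
\end{equation}
For this example Naboko and Solomyak \cite{NS} found the absolutely
continuous (a.c.) spectrum and its multiplicity. They showed that a new
branch of multiplicity one appears when $\alpha\ge\sqrt2$. Their method
controls the resolvent only at almost every energy, and they left open
whether there is singular continuous spectrum.

Further results on one oscillator attached to a graph are in \cite{S2}.
Evans and Solomyak \cite{ES} treated two oscillators attached at
different points of the line. They used trace class scattering theory to
reduce the a.c. spectrum to that of one-oscillator problems, and they
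expected the argument to extend to other graphs and any $K$. Guarneri
\cite{G} studied the supercritical dynamics of a particle in a box. For
one oscillator he proved that the particle collapses onto the
interaction point, and he proposed the system with several oscillators
as a model of position measurement. Other interactions are considered in
\cite{BE,EL}; see also the survey \cite{Ex}. We know of no later answer
to the question raised in \cite{NS}.

To describe our results, put
\begin{equation}\label{defs}
y_v(q)=-\frac{\alpha_v\cdot q}{d_v},\qquad H_v=h-y_v^2,\qquad
\kappa_v=\max_{q\ne0}\frac{y_v(q)^2}{V(q)}
=\frac2{d_v^2}\sum_{k=1}^K\frac{\alpha_{v,k}^2}{\nu_k^2}.
\end{equation}
If $q$ is frozen and $y_v(q)$ is large and positive, then the vertex $v$
binds the particle with energy close to $-y_v(q)^2$. So $H_v$ is the
adiabatic (Born--Oppenheimer) Hamiltonian of the oscillators. This
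heuristic picture is well known; see \cite{G,Ex}. We call $v$
\emph{subcritical}, \emph{critical} or \emph{supercritical} when
$\kappa_v<1$, $\kappa_v=1$ or $\kappa_v>1$ respectively. In the example
\eqref{line} we have $\kappa=\alpha^2/2$.

Our main result, Theorem \ref{main}, states that
\[
\sigma_{s.c.}(\BA_\alpha)=\emptyset
\]
for all $\Gamma,K,\nu,\alpha$, and that the adiabatic picture is
asymptotically exact and complete. Namely, for every $U$ orthogonal to
the eigenvectors we have, in norm as $t\to\pm\infty$,
\begin{equation}\label{asymp}
e^{-it\BA_\alpha}U-e^{-it\BA_\infty}\psi_\infty
-\sum_{v:\,\kappa_v\ge1}\Phi_v\,e^{-itH_v}\psi_v\longrightarrow0 .
\end{equation}
Here $\BA_\infty$ describes free motion on the leads, and $\Phi_v$ is
multiplication by the frozen bound state at $v$. We identify exactly
which asymptotic data $\psi_\infty,\psi_v$ occur. The multiplicity
formulas of \cite{NS,ES} are special cases of the resulting formula
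\eqref{mult}.

The proof starts, as in \cite{NS,ES}, by reducing the resolvent equation
to a system for the values at the vertices. For $K>1$ this system is a
partial difference equation, so the asymptotic theory of recurrences
used in \cite{NS} is not available. The new ingredient is an algebraic
identity, Lemma \ref{key}. It converts the system into the Schr\"odinger
equations for the explicitly solvable operators $H_v$, with a short
range error, and it holds in all three regimes. After that we use two
classical tools: the uniqueness argument for the limiting absorption
principle, in the spirit of Agmon \cite{Ag}, and the Kato--Lavine theory
of smooth perturbations.

Sections \ref{red}--\ref{sa} are preparatory. The results are stated in
Section \ref{results} and proved in Sections \ref{lap}--\ref{ex}.
Section \ref{conc} contains comments and a question which we leave open.
The appendices contain the proofs of Theorem \ref{Hv} and Proposition
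\ref{KL}.

We write $\N_0=\{0,1,\dots\}$ and $\lambda_+=\max(\lambda,0)$. The
symbol $\gm_{a.c.}$ denotes the multiplicity of the a.c. spectrum, and
$P_{a.c.}$ the projection onto the a.c. subspace. The weight $\jx$
equals $(1+x^2)^{1/2}$ on each lead and $1$ on the rest of $\Gamma$. A
number $s\in(1/2,1)$ is fixed throughout.

\section{Reduction to the vertices}\label{red}

Loops and multiple edges are allowed. So are loose ends with the
Dirichlet condition, which are not counted in $\CV$. Let $r_v(x)$ be the
distance from $x$ to $v$. Fix $\ell>0$ smaller than half the length of
every edge, so that the set $\{r_v<\ell\}$ is a star with $d_v$ rays.

Let $\chi_n$, $n\in\N_0^K$, be the orthonormal Hermite basis of
$\gh=L^2(\R^K)$. Thus $h\chi_n=\om_n\chi_n$ with
$\om_n=\sum_k\nu_k(n_k+1/2)$. We write $U\sim\{u_n\}$ for
$U=\sum u_n(x)\chi_n(q)$. Let $\CW$ be the space of continuous functions
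on $\Gamma$ which belong to $H^2$ on each edge and vanish at the
Dirichlet ends. As in \cite{NS,ES}, $\Dom\BA_\alpha$ consists of all
$U\in\GH$ such that $u_n\in\CW$ for every $n$, the sequence
$\BA_\alpha U\sim\{-u_n''+\om_nu_n\}$ lies in $\GH$, and \eqref{match}
holds componentwise. The last condition makes sense because
multiplication by $q_k$ couples only neighbouring indices $n$.

Let $L_D$ be the orthogonal sum of the operators $-d^2/dx^2$ on the
edges, with Dirichlet conditions. For $\lambda\notin\R$ put
$\zeta=\sqrt{-\lambda}$, $\re\zeta>0$. For $c\in\C^\CV$ let
$\CE(\lambda)c\in\CW$ be the solution of $-u''=\lambda u$ with the
values $c$ at the vertices. It equals $c_ve^{-\zeta x}$ on a lead
starting at $v$. On an edge of length $l$ from $v$ to $v'$ it equals
\[
\frac{c_v\sinh\zeta(l-x)+c_{v'}\sinh\zeta x}{\sinh\zeta l}.
\]
Define the matrix $M(\lambda)$ by $M(\lambda)c=-[(\CE(\lambda)c)']$. If
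$u\in\CW$, $f=-u''-\lambda u$ and $c=u|_\CV$, then Green's formula gives
\begin{gather}
u=(L_D-\lambda)^{-1}f+\CE(\lambda)c,\qquad
[u']=\CE(\bar\lambda)^*f-M(\lambda)c,\label{green}\\
M(\lambda)^*=M(\bar\lambda),\qquad
\im M(\lambda)=-\im\lambda\;\CE(\lambda)^*\CE(\lambda).\label{imM}
\end{gather}
Let $D=\diag\{d_v\}$. As $\re\lambda\to-\infty$ with $\im\lambda$
bounded, the explicit formulas show that
\begin{equation}\label{large}
M(\lambda)\approx\zeta D,\qquad
\CE(\lambda)c\approx\sum_vc_v\mathbf 1_{\{r_v<\ell\}}e^{-\zeta r_v},
\end{equation}
with errors which are exponentially small in $|\zeta|$ in the operator
norm. Finally, the Sobolev inequality shows that every solution of
$-u''=\lambda u$ satisfies, on each ray starting at $v$,
\begin{equation}\label{sob}
|u(v)|^2\le C(1+|\lambda|)^{1/2}\int_0^\ell|u|^2dx .
\end{equation}

Put $S=h^{1/2}$ and
$\gb=\bigoplus_{v\in\CV}\gh=\ell^2(\N_0^K;\C^\CV)$. For $r\in\R$ let
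$\gh^r,\gb^r$ be the spaces with the norm $\|w\|_r=\|S^rw\|$. The
embedding $\gb^r\subset\gb^{r'}$ is compact for $r>r'$. The components
of $w\in\gb$ are denoted by $w_v\in\gh$, $w_n\in\C^\CV$ and
$w_{v,n}\in\C$. For $z\notin\R$ define
\begin{align*}
R_D(z)F&\sim\{(L_D+\om_n-z)^{-1}f_n\},\\
G(z)w&\sim\{\sqrt2\,\om_n^{1/4}\CE(z-\om_n)D^{-1/2}w_n\},\\
\Psi(z)&=\diag\{2\om_n^{1/2}D^{-1/2}M(z-\om_n)D^{-1/2}-2\om_n+z\}.
\end{align*}
All three operators commute with $S$. We have
\[
2\sqrt{\om}\sqrt{\om-z}-2\om+z=-z^2(\sqrt\om+\sqrt{\om-z})^{-2}.
\]
Hence \eqref{large} shows that
\begin{equation}\label{bdd}
G(z),\quad S^2\Psi(z),\quad S^2\bigl(G(z)^*G(z)-1\bigr)
\quad\text{are bounded},
\end{equation}
and \eqref{sob} gives, with $c>0$ independent of $z$,
\begin{equation}\label{low}
\|G(z)w\|^2\ge c(1+|z|)^{-1/2}\|w\|^2 .
\end{equation}

The vertex operator is
\[
T(z)=T-z+\Psi(z),\qquad T=\bigoplus_vT_v,\qquad
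T_v=2S^{1/2}(S-y_v)S^{1/2}.
\]
In the example \eqref{line} with $\alpha>0$ we have
$T=\mu^{-1}\CJ_0(\mu)$, where $\mu=\sqrt2/\alpha$ and $\CJ_0(\mu)$ is
the Jacobi matrix of \cite{NS}.

\begin{lem}\label{reduce}
Let $z\notin\R$ and $F\in\GH$. Then $U\in\Dom\BA_\alpha$ and
$(\BA_\alpha-z)U=F$ if and only if
\[
U=R_D(z)F+G(z)w,\qquad w\in\gb,\qquad T(z)w=G(\bar z)^*F,
\]
the last equation being understood componentwise.
\end{lem}

\begin{proof}
Apply \eqref{green} to each $u_n$ and write
$u_n|_\CV=\sqrt2\,\om_n^{1/4}D^{-1/2}w_n$. This gives the representation
of $U$. By \eqref{bdd} and \eqref{low}, $U\in\GH$ if and only if
$w\in\gb$. Since $\alpha_v\cdot q=-d_vy_v$, the conditions \eqref{match}
read
\[
\bigl(M(z-h)-D\diag\{y_v\}\bigr)U|_\CV=\CE(\bar z-h)^*F .
\]
Multiplication by $\sqrt2\,S^{1/2}D^{-1/2}$ turns this into
$T(z)w=G(\bar z)^*F$.
\end{proof}

\section{The operators $T_v$ and $H_v$}\label{aux}

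\subsection{An operator calculus}
We need an elementary version of the isotropic calculus of \cite{Sh}.
Let $b_k,b_k^*$ be the annihilation and creation operators of $h$, and
assign order $1$ to them. Assign order $r$ to $f(h)$ if
$f\in C^\infty(\R)$ and
$|f^{(j)}(\lambda)|\le C_j(1+|\lambda|)^{r/2-j}$ for all $j\ge0$. Let
$\CO^m$ be the linear span of the products of these generators which
have total order at most $m$. Then $S^r\in\CO^r$, $y_v\in\CO^1$ and
$T_v,H_v\in\CO^2$. Each element of $\CO^m$ is bounded from $\gh^r$ to
$\gh^{r-m}$ for all $r$, since this is true of the generators.

We have $[b_k,b_l^*]=\delta_{kl}$, $f(h)b_k=b_kf(h-\nu_k)$ and
$f(h)b_k^*=b_k^*f(h+\nu_k)$. So the commutator of two generators has
order lower by $2$ than their product. By the Leibniz rule,
\begin{equation}\label{calc}
\CO^m\CO^{m'}\subset\CO^{m+m'},\qquad
[\CO^m,\CO^{m'}]\subset\CO^{m+m'-2}.
\end{equation}

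If $X\in\CO^2$ is symmetric, then $[X,h]\in\CO^2$. Therefore
$\|Xw\|\le C\|hw\|$ and $|([X,h]w,w)|\le C(hw,w)$. By Nelson's
commutator theorem \cite[Theorem X.37]{RS}, $X$ is essentially
self-adjoint on finite combinations of the $\chi_n$. Its closure, which
we also denote by $X$, thus has the domain $\{w\in\gh:Xw\in\gh\}$. This
applies to $T_v$ and to $H_v$.

\subsection{The basic identity}
Introduce the bounded self-adjoint operators
\[
P_v=\tfrac12\bigl(1+S^{-1/2}y_vS^{-1/2}\bigr)\in\CO^0 .
\]

\begin{lem}\label{key}
There are $B_v(z)\in\CO^0$ and $X_v(z)\in\CO^{-2}$, depending
polynomially on $z$, such that
\begin{equation}\label{id0}
H_v-z=B_v(z)(T_v-z)+X_v(z),\qquad B_v(z)-P_v\in\CO^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{proj}
4(P_v-P_v^2)-S^{-2}H_v\in\CO^{-2}.
\end{equation}
\end{lem}

\begin{proof}
We omit the index $v$. The letters $X_j$ denote elements of $\CO^{-2}$.
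We have $H+(S-y)^2=2S^2-Sy-yS$. Hence
\[
T-H-(S-y)^2=Sy+yS-2S^{1/2}yS^{1/2}=[S^{1/2},[S^{1/2},y]]=X_1 .
\]
On the other hand, $S-y=\frac12S^{-1/2}TS^{-1/2}$. Since
$[T,\CO^m]\subset\CO^m$, moving the factors $T$ to the right gives
\[
(S-y)^2=\tfrac14S^{-1/2}TS^{-1}TS^{-1/2}=\tfrac14S^{-2}T^2+X_2T+X_3 .
\]
Substitute $T^2=(T+z)(T-z)+z^2$ and $T=(T-z)+z$. We obtain the first
relation in \eqref{id0} with
\[
B(z)=1-\tfrac14S^{-2}(T+z)-X_2,\qquad
X(z)=-X_1-X_3-zX_2-\tfrac14z^2S^{-2}.
\]
Since $\frac14S^{-2}T=\frac12-\frac12S^{-3/2}yS^{1/2}=1-P+X_4$, the
second relation holds too. Finally,
\[
4(P-P^2)=1-(S^{-1/2}yS^{-1/2})^2=S^{-2}(S^2-y^2)+X_5 .\qedhere
\]
\end{proof}

Let $\BH,P,B(z),X(z)$ be the orthogonal sums over $v\in\CV$ of
$H_v,P_v,B_v(z),X_v(z)$. Then \eqref{id0} gives
\begin{equation}\label{id}
\BH-z=B(z)T(z)+Z(z),\qquad Z(z)=X(z)-B(z)\Psi(z).
\end{equation}
By \eqref{bdd}, the operator $Z(z)$ is bounded from $\gb^r$ to
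$\gb^{r+2}$ for every $r$.

\subsection{Properties of $H_v$}\label{subH}
If $\kappa_v<1$, then $H_v\ge(1-\kappa_v)h$, and the spectrum of $H_v$
is discrete. In this case $w\in\gh$ and $(H_v-z)w=g\in\gh$ imply
$(1-\kappa_v)\|w\|_1^2\le|(g+zw,w)|$. Hence, for $z$ in a bounded set,
\begin{equation}\label{ell}
\|w\|_1\le C(\|g\|_{-1}+\|w\|_{-1}).
\end{equation}

Now let $\kappa_v\ge1$. The quadratic form $V-y_v^2$ is positive
definite on the hyperplane $y_v=0$. So it has exactly one non-positive
eigenvalue, which we write as $-\gamma_v^2/2$ with $\gamma_v\ge0$. Note
that $\gamma_v=0$ if and only if $v$ is critical. Let $e_v$ be the
corresponding unit eigenvector with $y_v(e_v)>0$. With $\xi=q\cdot e_v$
and $p=-i\partial_\xi$ we have
\begin{equation}\label{sep}
H_v=\tfrac12(p^2-\gamma_v^2\xi^2)+h_v^\perp .
\end{equation}
Here $h_v^\perp$ is a harmonic oscillator in the remaining $K-1$
variables. For $K=1$ it is the zero operator in $\C$.

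The set $\Theta$ of \emph{thresholds} consists of the eigenvalues of
$h_v^\perp$ for all critical $v$ and, if $L>0$, of the numbers $\om_n$.
It has no finite accumulation points. For a compact interval $\Delta$ we
put $\Delta^+=\{E+i\varepsilon:E\in\Delta,\ 0\le\varepsilon\le1\}$.

Let $\Pi_v^\pm$ be the spectral projection of the self-adjoint operator
$\gamma_v\xi\pm p$ for the half-line $(0,\infty)$, and let
$\gh_v^\pm=\Pi_v^\pm\gh$. These are the states which escape in the
direction $e_v$ as $t\to\pm\infty$. For $r>0$ put
\[
f_r(\lambda)=(2\lambda_+)^{1/2}e^{-r\lambda_+}.
\]

\begin{thm}\label{Hv}
Let $\kappa_v\ge1$, and let $\Delta$ be a compact interval disjoint from
$\Theta$.

{\rm(a)} The operator $H_v$ is purely a.c., and
$S^{-s}(H_v-z)^{-1}S^{-s}$ extends to a norm continuous function on
$\Delta^+$. In particular, the spectral density $\rho_g$ of $g\in\gh^s$
is continuous on $\Delta$, and
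$\pi\rho_g(E)=\im((H_v-E-i0)^{-1}g,g)$.

{\rm(b)} If $g\in\gh^{2-s}$, $E\in\Delta$ and $\rho_g(E)=0$, then
\[
\int_\R\frac{\rho_g(\lambda)\,d\lambda}{(\lambda-E)^2}
\le C_\Delta\|g\|_{2-s}^2 .
\]

{\rm(c)} The subspaces $\gh_v^\pm$ reduce $H_v$. The part of $H_v$ in
each of them is unitarily equivalent to
$\lambda\otimes1+1\otimes h_v^\perp$. Here $\lambda$ is the independent
variable in $L^2(0,\infty)$ if $\kappa_v=1$, and in $L^2(\R)$ if
$\kappa_v>1$.

{\rm(d)} As $t\to\pm\infty$, we have
$e^{itH_v}P_ve^{-itH_v}\to\Pi_v^\pm$ strongly, and
\[
\int_0^\infty\bigl\|(f_r(S)-f_r(y_v))e^{-itH_v}\psi\bigr\|^2dr\to0,
\qquad\psi\in\gh_v^\pm .
\]
\end{thm}

We prove this in Appendix \ref{apA}.

\section{The operator $\BA_\alpha$ and its resolvent}\label{sa}

The next statement extends the self-adjointness theorems and the
resolvent formulas of \cite{NS,ES} to our setting.

\begin{thm}\label{selfadj}
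The operator $\BA_\alpha$ is self-adjoint. For $z\notin\R$,
\begin{gather}
(\BA_\alpha-z)^{-1}=R_D(z)+G(z)T(z)^{-1}G(\bar z)^*,\label{krein}\\
\|T(z)^{-1}\|\le C(1+|z|)^{1/2}|\im z|^{-1}.\label{Tinv}
\end{gather}
\end{thm}

\begin{proof}
The operator $T(z)$ is a bounded perturbation of the self-adjoint
operator $T$. By \eqref{imM}, $T(z)^*=T(\bar z)$ and
\begin{equation}\label{flux}
\im(T(z)w,w)=-\im z\,\|G(z)w\|^2,\qquad w\in\Dom T.
\end{equation}
Together with \eqref{low}, this shows that $T(z)$ and its adjoint are
bounded below, and it gives \eqref{Tinv}.

The domain of $T$ is the maximal one. Therefore Lemma \ref{reduce} shows
that $\BA_\alpha-z$ maps $\Dom\BA_\alpha$ bijectively onto $\GH$, with
the inverse \eqref{krein}. The adjoint of this inverse is
$(\BA_\alpha-\bar z)^{-1}$. Hence $\BA_\alpha$ is densely defined and
self-adjoint.
\end{proof}

\section{Spectrum and scattering for the operators
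$\BA_\alpha$}\label{results}

Let $\GH_\infty\subset\GH$ be the subspace of functions supported, with
respect to $x$, on the leads. Let $\BA_\infty$ be the operator
\eqref{expr} in $\GH_\infty$ with the Dirichlet condition at the origin
of each lead. Define $\Phi_v:\gh\to\GH$ by
\[
(\Phi_v\psi)(x,q)=\Bigl(\frac{2y_v(q)}{d_v}\Bigr)^{1/2}
e^{-y_v(q)r_v(x)}\psi(q)\quad\text{if }r_v(x)<\ell,\ y_v(q)>0,
\]
and $(\Phi_v\psi)(x,q)=0$ otherwise. Let $\GH_c$ be the orthogonal
complement of the eigenvectors of $\BA_\alpha$.

\begin{thm}\label{main}
Let $\Gamma$ be any finite metric graph, and let $K\ge1$, $\nu_k>0$ and
$\alpha_v\in\R^K$ be arbitrary.

{\rm1.} The operator $\BA_\alpha$ has no singular continuous spectrum.
A compact interval $\Delta$ disjoint from $\Theta$ contains only
finitely many eigenvalues, counted with multiplicity. If it contains
none, then
\begin{equation}\label{LAP}
\sup_{\re z\in\Delta,\ 0<|\im z|\le1}
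\bigl\|\jx^{-s}S^{-s}(\BA_\alpha-z)^{-1}S^{-s}\jx^{-s}\bigr\|<\infty .
\end{equation}

{\rm2.} For each sign there is a unitary operator
\[
\Omega_\pm:\ \GH_\infty\oplus\bigoplus_{v:\,\kappa_v\ge1}\gh_v^\pm
\longrightarrow\GH_c
\]
such that \eqref{asymp} holds as $t\to\pm\infty$ whenever
$U=\Omega_\pm\{\psi_\infty,\psi_v\}$. It intertwines
$\BA_\infty\oplus\bigoplus H_v$ with $\BA_\alpha$.

{\rm3.} Let $N$ be the number of supercritical vertices. For a.e.
$E\in\R$,
\begin{equation}\label{mult}
\gm_{a.c.}(E;\BA_\alpha)=L\,\#\{n:\om_n<E\}
+\sum_{v:\,\kappa_v=1}\rank\mathbf 1_{(-\infty,E)}(h_v^\perp)+N_*,
\end{equation}
where $N_*=N$ if $K=1$ or $N=0$, and $N_*=\infty$ otherwise.
\end{thm}

Statement 3 follows at once from statement 2 and Theorem \ref{Hv}(c).
Statement 2 also gives the collapse of wave packets for any number of
oscillators; compare \cite{G}.

\begin{cor}\label{collapse}
Let $U=\Omega_\pm\{\psi_\infty,\psi_v\}$, and let $\varphi$ be a
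continuous function on $\Gamma$ with compact support. Then
\[
\lim_{t\to\pm\infty}
\bigl(\varphi\,e^{-it\BA_\alpha}U,e^{-it\BA_\alpha}U\bigr)
=\sum_{v:\,\kappa_v\ge1}\varphi(v)\|\psi_v\|^2 .
\]
\end{cor}

For the example \eqref{line} we obtain more. Smilansky \cite{Sm} found
by a formal calculation that the scattering matrix ceases to be unitary
at strong coupling. The following theorem proves this and gives the rank
of the defect.

\begin{thm}\label{mainline}
In the case \eqref{line} the following statements hold.

{\rm1.} $\sigma_{s.c.}(\BA_\alpha)=\emptyset$ for all $\alpha\ge0$. For
$\alpha\ge\sqrt2$ the operator $\BA_\alpha$ is purely a.c. and unitarily
equivalent to $\BA_0\oplus\CJ_0(\sqrt2/\alpha)$.

{\rm2.} The wave operators for the pair $(\BA_\alpha,\BA_0)$ exist. They
are complete if and only if $\alpha<\sqrt2$. If $\alpha\ge\sqrt2$, then
the scattering matrix $\Sigma(E)$ of this pair satisfies
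\[
\rank\bigl(1-\Sigma(E)^*\Sigma(E)\bigr)=1\qquad\text{for a.e. }E>1/2 .
\]
\end{thm}

\section{Proof of Theorem \ref{main}: the singular
spectrum}\label{lap}

\subsection{Boundary values}
Fix a compact interval $\Delta$ disjoint from $\Theta$. Inserting a
vertex of degree two with $\alpha_v=0$ into a finite edge changes
neither $\BA_\alpha$ nor $\Theta$. So in this section we may assume that
$(\pi/l)^2>\max\Delta$ for the length $l$ of each finite edge. Then
$z-\om_n$ is not a Dirichlet eigenvalue of a finite edge for any
$z\in\Delta^+$ and any $n$.

The formulas of Section \ref{red} now define $\Psi(z)$, $T(z)$, $Z(z)$
and, componentwise, $G(z)$ for all $z\in\Delta^+$. For real $z=E$ we
always mean the limit from above. The identity \eqref{id} remains valid.
We use \eqref{large} for large $\om_n$, and the explicit formulas for
the finitely many remaining $n$. They show that $S^2\Psi(z)$ is norm
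continuous on $\Delta^+$. Hence so is
$Z(z):\gb^{-s}\to\gb^{2-s}$. They also show that the operators
\begin{equation}\label{free}
\jx^{-s}G(z),\qquad\jx^{-s}R_D(z)\jx^{-s}
\end{equation}
are uniformly bounded for $\re z\in\Delta$, $0<|\im z|\le1$. Here we use
that $\jx^{-s}\in L^2(\Gamma)$, that $|e^{-\zeta x}|\le1$, and that the
kernel of $(L_D-\lambda)^{-1}$ on a lead is bounded by $|\zeta|^{-1}$.

Let $E\in\Delta$. A square integrable solution of $-u''=(E-\om_n)u$ on a
lead vanishes if $\om_n<E$. Therefore the proof of Lemma \ref{reduce}
shows that the solutions of $\BA_\alpha U=EU$ are exactly the functions
$U=G(E)w$ for which
\begin{equation}\label{eig}
\begin{gathered}
w\in\gb,\qquad T(E)w=0,\\
w_{v,n}=0\ \text{ if $\om_n<E$ and a lead starts at $v$}.
\end{gathered}
\end{equation}
By \eqref{large} and \eqref{sob}, for such $w$ we have
$c\|w\|\le\|U\|\le C\|w\|$, uniformly in $E\in\Delta$.

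\subsection{Eigenvalues}
Let $w$ satisfy \eqref{eig}. By \eqref{id},
\[
(\BH-E)w=g,\qquad g=Z(E)w,\qquad\|g\|_{2-s}\le C\|w\|_{-s}.
\]
If $\kappa_v\ge1$, then
$\|w_v\|^2=\int\rho_{g_v}(\lambda)(\lambda-E)^{-2}d\lambda$. This
integral is finite and $\rho_{g_v}$ is continuous, so $\rho_{g_v}(E)=0$.
Theorem \ref{Hv}(b) now gives $\|w_v\|\le C\|w\|_{-s}$. If
$\kappa_v<1$, the same bound follows from \eqref{ell}. Thus
\begin{equation}\label{cpt}
\|w\|\le C\|w\|_{-s},
\end{equation}
with $C$ independent of $E\in\Delta$.

Suppose that $U^j=G(E_j)w^j$ is an infinite orthonormal sequence of
eigenfunctions with $E_j\in\Delta$. For each fixed $n$ the components
$u_n^j$ tend weakly to zero and are bounded in $H^2$ on each edge. Hence
$u_n^j(v)\to0$ for every $v$. So the bounded sequence $w^j$ tends weakly
to zero in $\gb$, and $\|w^j\|_{-s}\to0$. This contradicts \eqref{cpt},
because $\|w^j\|\ge c>0$. Therefore $\Delta$ contains finitely many
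eigenvalues, counted with multiplicity.

\subsection{Limiting absorption}
\begin{lem}\label{Tlap}
If $\Delta$ contains no eigenvalues of $\BA_\alpha$, then the operators
$S^{-s}T(z)^{-1}S^{-s}$ are uniformly bounded for $\re z\in\Delta$,
$0<|\im z|\le1$.
\end{lem}

\begin{proof}
Since $T(z)^*=T(\bar z)$, it suffices to consider $\im z>0$. Suppose
that the claim is false. Then there are non-real $z_j\in\Delta^+$ and
$w^j\in\Dom T$ such that
\[
\|w^j\|_{-s}=1,\qquad f^j:=T(z_j)w^j\to0\ \text{ in }\gb^s .
\]
By \eqref{Tinv}, $\varepsilon_j:=\im z_j\to0$. Passing to a subsequence,
we may assume that $z_j\to E\in\Delta$ and that $w^j\to w$ weakly in
$\gb^{-s}$. Each row of the matrix $T(z)$ has finitely many non-zero
entries, so $T(E)w=0$.

By \eqref{id},
\[
(\BH-z_j)w^j=g^j:=B(z_j)f^j+Z(z_j)w^j .
\]
Since $2-s>s$, the embedding $\gb^{2-s}\subset\gb^s$ is compact. Hence
$g^j$ converges in the norm of $\gb^s$ to $g=Z(E)w$, and
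$g\in\gb^{2-s}$. If $\kappa_v\ge1$, then Theorem \ref{Hv}(a) shows that
\[
w_v^j=(H_v-z_j)^{-1}g_v^j\to(H_v-E-i0)^{-1}g_v=w_v
\quad\text{in the norm of }\gh^{-s}.
\]
If $\kappa_v<1$, then $w_v^j$ is bounded in $\gh^1$ by \eqref{ell}. So
it also converges in the norm of $\gh^{-s}$, and $w_v\in\gh$. It follows
that $\|w\|_{-s}=1$.

Next, \eqref{flux} gives
\begin{equation}\label{noflux}
\varepsilon_j\|G(z_j)w^j\|^2\le\|f^j\|_s\|w^j\|_{-s}\to0 .
\end{equation}
By \eqref{low} we get $\varepsilon_j\|w^j\|^2\to0$. For $\kappa_v\ge1$
this yields
\[
\pi\rho_{g_v}(E)=\lim_j\im\bigl((H_v-z_j)^{-1}g_v^j,g_v^j\bigr)
=\lim_j\varepsilon_j\|w_v^j\|^2=0 .
\]
By Theorem \ref{Hv}(b), the vectors $(H_v-E-i\varepsilon)^{-1}g_v$ stay
bounded in $\gh$ as $\varepsilon\to+0$. Therefore $w_v\in\gh$, and we
have shown that $w\in\gb$.

Finally, let a lead start at $v$, and let $\om_n<E$. Put
$\zeta_j=\sqrt{\om_n-z_j}$. Then
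\[
\varepsilon_j\int_0^\infty|e^{-\zeta_jx}|^2dx
=\frac{\varepsilon_j}{2\re\zeta_j}=|\im\zeta_j|\to\sqrt{E-\om_n}>0 .
\]
So \eqref{noflux} implies that $w_{v,n}=0$. Thus $w\ne0$ satisfies
\eqref{eig}, and $E$ is an eigenvalue of $\BA_\alpha$. This is a
contradiction.
\end{proof}

Recall that $G(z)$ commutes with $S$. Hence \eqref{LAP} follows from
\eqref{krein}, the bounds for \eqref{free}, and Lemma \ref{Tlap}. The
weight in \eqref{LAP} has dense range. By Stone's formula, the spectrum
is therefore purely a.c. in the interior of $\Delta$
\cite[Theorem XIII.20]{RS}. The set $\Theta\cup\sigma_p(\BA_\alpha)$ is
closed and countable, and its complement is covered by the interiors of
such intervals. A countable set carries no continuous measure, so
$\sigma_{s.c.}(\BA_\alpha)=\emptyset$. This proves statement 1 of
Theorem \ref{main}.

\section{Proof of Theorem \ref{main}: completeness}\label{scat}

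\subsection{Smooth perturbations}
We use the following form of the Kato--Lavine theorem; compare
\cite[Theorem XIII.31]{RS} and \cite[\S4.5]{Y}. A proof is included in
Appendix \ref{apB}.

\begin{prop}\label{KL}
For $j=1,2$, let $A_j$ be a self-adjoint operator and $W_j$ a bounded
self-adjoint operator in a Hilbert space $\GH_j$. Suppose that there is
a closed countable set $\Lambda\subset\R$ such that, for each compact
interval $\Delta\subset\R\setminus\Lambda$, the operators
$W_j(A_j-z)^{-1}W_j$ are uniformly bounded for $\re z\in\Delta$,
$0<|\im z|\le1$. Then
\begin{equation}\label{decay}
W_je^{-itA_j}P_{a.c.}(A_j)\to0\quad\text{strongly as }|t|\to\infty .
\end{equation}
Suppose also that $J:\GH_1\to\GH_2$ is bounded and that
\[
(A_2-z_0)^{-1}J-J(A_1-z_0)^{-1}=W_2XW_1
\]
for some $z_0\notin\R$ and some bounded $X$. Then the limits
\[
\slim_{t\to\pm\infty}e^{itA_2}Je^{-itA_1}P_{a.c.}(A_1),\qquad
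\slim_{t\to\pm\infty}e^{itA_1}J^*e^{-itA_2}P_{a.c.}(A_2)
\]
exist, are adjoint to each other, and intertwine $A_1$ and $A_2$.
\end{prop}

We take $A_1=\BA_\infty\oplus\BH$ in $\GH_\infty\oplus\gb$, and
$A_2=\BA_\alpha$. The weight is $W=\jx^{-1}S^{-1}$ in $\GH$ and in
$\GH_\infty$, and $W=S^{-1}$ in $\gb$. The required resolvent bounds
follow from \eqref{LAP}, \eqref{free} and Theorem \ref{Hv}(a). The set
$\Lambda$ consists of $\Theta$, the eigenvalues of $\BA_\alpha$, and the
eigenvalues of $H_v$ for the subcritical $v$.

\subsection{The resolvent modulo short range terms}
Call a bounded operator between these spaces \emph{short} if it has the
form $WX_0W$ with $X_0$ bounded. We write $Y\equiv Y'$ if $Y-Y'$ is
short. Call $Y$ \emph{tame} if $W^{-1}YW$ and $W^{-1}Y^*W$ are bounded.
The product of a short operator and a tame one, in either order, is
short. In $\gb$ the elements of $\CO^0$ are tame, while the elements of
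$\CO^{-2}$ and the operators $Z(z)$ are short.

Take $z_0=i\beta$ with $\beta$ large. We claim that $T(z_0)^{-1}$ is
tame. Indeed, $C_0=S[T,S^{-1}]$ is bounded by \eqref{calc}, and
\[
T(z)S^{-1}=S^{-1}(T(z)+C_0).
\]
By \eqref{Tinv}, the operators $T(\pm i\beta)+C_0$ are invertible for
large $\beta$. Then $ST(\pm i\beta)^{-1}S^{-1}=(T(\pm i\beta)+C_0)^{-1}$
is bounded, as claimed. The same argument shows that
$R_H=(\BH-z_0)^{-1}$ is tame for large $\beta$.

From now on $G=G(z_0)$, $R_D=R_D(z_0)$ and $R=(\BA_\alpha-z_0)^{-1}$.
Let $\theta$ be the indicator of the parts $x>1$ of the leads. Put
$\zeta_n=\sqrt{\om_n-z_0}$, so that $\re\zeta_n\ge\om_n^{1/2}$. On a
lead, the $n$-th component of $G$ is a multiple of $e^{-\zeta_nx}$, and
the kernel of the $n$-th component of $R_D$ is bounded by
$|\zeta_n|^{-1}e^{-\re\zeta_n|x-x'|}$. On the finite edges the latter
component has norm at most $\om_n^{-1}$. It follows that $\jx G$ and
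$\jx S^2\theta G$ are bounded and that $S^2R_D$ is tame. The same is
true with $\bar z_0$ in place of $z_0$. Consequently $G$ is tame, and
\begin{equation}\label{sh}
\begin{gathered}
\theta G\equiv0,\qquad R_DG\equiv0,\qquad G^*R_D\equiv0,\qquad
\theta R_D\equiv R_D\equiv R_D\theta,\\
G^*G\equiv1,\qquad G(\bar z_0)\equiv G .
\end{gathered}
\end{equation}
The second line uses \eqref{bdd} and the identity
$G(z_0)-G(\bar z_0)=(z_0-\bar z_0)R_DG(\bar z_0)$.

Multiply \eqref{id} by $R_H$ on the left and by $T(z_0)^{-1}$ on the
right. We get
\[
T(z_0)^{-1}=R_HB(z_0)+R_HZ(z_0)T(z_0)^{-1}\equiv R_HP .
\]
The adjoint of the same relation at $\bar z_0$ is
$T(z_0)^{-1}\equiv PR_H$. Further, \eqref{proj} shows that
$4(P-P^2)R_H\equiv S^{-2}(1+z_0R_H)\equiv0$. Taking \eqref{krein} into
account, we arrive at
\begin{equation}\label{mod}
R_HP\equiv PR_H\equiv P^2R_H,\qquad R\equiv R_D+GPR_HG^* .
\end{equation}

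\subsection{Wave operators}
Define $J:\GH_\infty\oplus\gb\to\GH$ by
\[
J\{\psi_\infty,\psi\}=\theta\psi_\infty+GP\psi .
\]
By \eqref{sh} and \eqref{mod},
\[
R\theta\equiv\theta R_D,\qquad RGP\equiv GPR_HP\equiv GPR_H .
\]
On $\GH_\infty$ the operator $R_D$ is the resolvent of $\BA_\infty$.
Thus $RJ\equiv J(A_1-z_0)^{-1}$. By Proposition \ref{KL}, the operators
\[
\Omega_\pm=\slim_{t\to\pm\infty}
e^{it\BA_\alpha}Je^{-itA_1}P_{a.c.}(A_1)
\]
exist, and their adjoints are also strong limits.

We first find the initial subspace. By \eqref{sh},
$J^*J\equiv\theta\oplus P^2$. Short operators do not contribute as
$|t|\to\infty$, by \eqref{decay}. Free waves leave bounded sets, so
$(1-\theta)e^{-it\BA_\infty}\to0$ strongly. The subcritical $H_v$ have
no a.c. subspace. Hence Theorem \ref{Hv}(d) gives
\[
\Omega_\pm^*\Omega_\pm=1\oplus\bigoplus_{v:\,\kappa_v\ge1}\Pi_v^\pm .
\]

Next we find the range. We have $JJ^*=\theta+GP^2G^*$, and so
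\[
JJ^*R\equiv\theta R_D+GP^3R_HG^*\equiv R_D+GPR_HG^*\equiv R .
\]
By \eqref{decay}, $(JJ^*-1)e^{-it\BA_\alpha}U\to0$ for all $U$ in
$R\,P_{a.c.}(\BA_\alpha)\GH$, and hence for all $U$ in the a.c.
subspace. This subspace equals $\GH_c$ by statement 1. Therefore
$\|\Omega_\pm^*U\|=\|U\|$ for $U\in\GH_c$. So $\Omega_\pm$ is unitary
between the spaces named in statement 2.

It remains to prove \eqref{asymp}. Let $\psi_v\in\gh_v^\pm$, and let
$G_v$ be the restriction of $G$ to the $v$-th copy of $\gh$. By Theorem
\ref{Hv}(d), $(1-P_v)e^{-itH_v}\psi_v\to0$. So we only have to replace
$G_v$ by $\Phi_v$. We have
\[
\Phi_v=d_v^{-1/2}\mathbf 1_{\{r_v<\ell\}}f_{r_v}(y_v),
\qquad\text{and we put}\qquad
\widehat\Phi_v=d_v^{-1/2}\mathbf 1_{\{r_v<\ell\}}f_{r_v}(S).
\]
The operator $G_v-\widehat\Phi_v$ is diagonal in $n$, with blocks of
rank at most one. Their norms tend to zero, by \eqref{large} and because
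$\zeta_n/\om_n^{1/2}\to1$. Hence this operator is compact, and
$(G_v-\widehat\Phi_v)e^{-itH_v}\psi_v\to0$. Finally,
$(\widehat\Phi_v-\Phi_v)e^{-itH_v}\psi_v\to0$ by Theorem \ref{Hv}(d).
The proof of Theorem \ref{main} is complete.

To prove Corollary \ref{collapse}, replace $\Phi_v$ by $\widehat\Phi_v$
in \eqref{asymp}. The operators $\widehat\Phi_v^*\widehat\Phi_v-1$ and
$\mathbf 1_{\{r_v>\delta\}}\widehat\Phi_v$ are compact for every
$\delta>0$. So the $v$-th term has norm tending to $\|\psi_v\|$, and it
concentrates at $v$. The free term leaves the support of $\varphi$. This
gives the result.

\section{Proof of Theorem \ref{mainline}}\label{ex}

We use two results of \cite{NS}, namely Theorems 5.2 and 3.1 there. For
$\alpha\ge\sqrt2$ the operator $\BA_\alpha$ has no eigenvalues. The
matrix $\CJ_0(\mu)$ is purely a.c. of multiplicity one on $[0,\infty)$
if $\mu=1$, and on $\R$ if $\mu<1$. Together with Theorem \ref{main},
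these facts give statement 1, because the multiplicity function
determines a purely a.c. operator up to unitary equivalence.

In the case \eqref{line} we have $\GH_\infty=\GH$. The operators
$\Omega_\pm^0$ which correspond to $\alpha=0$ are unitary in $\GH$. By
\eqref{asymp}, the wave operators for $(\BA_\alpha,\BA_0)$ exist and
equal $(\Omega_\pm|_{\GH_\infty})(\Omega_\pm^0)^{-1}$. They are complete
exactly when there is no further channel, that is, when $\alpha<\sqrt2$.

Let $\alpha\ge\sqrt2$. For a.e. $E>1/2$ the fibre of
$\Omega_+^{-1}\Omega_-$ is a finite unitary matrix. One of its rows and
one of its columns correspond to the vertex channel; let $a(E)$ be their
common entry. Deleting this row and this column gives $\Sigma(E)$, up to
unitary factors. So $1-\Sigma(E)^*\Sigma(E)$ has rank one if $|a(E)|<1$.

Suppose that $|a(E)|=1$ on a set of positive measure. We may assume that
this set lies in a compact interval
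$\Delta\subset(1/2,\infty)\setminus\Theta$. Choose a non-zero
$\psi\in\gh_v^-$ with spectral support in this set, and put
$U=\Omega_-\{0,\psi\}$. Then the free term in \eqref{asymp} vanishes for
both signs of $t$. Write $e^{-it\BA_\alpha}U\sim\{u_n(t,x)\}$. Each
component of $\widehat\Phi_v$ has rank one, so
\begin{equation}\label{vanish}
\|u_n(t,\cdot)\|\to0\qquad\text{as }t\to\pm\infty .
\end{equation}

By the estimate \eqref{kato} below, the functions $\jx^{-1}u_n$ and
$\jx^{-1}\partial_tu_n$ are square integrable in $(t,x)$. By the
equation, so is $\jx^{-1}\partial_x^2u_n$ for $x\ne0$. Let
$\widehat u_n(E,x)$ be the Fourier transform of $u_n$ in $t$. It is
supported in $E\in\Delta$. For a.e. $E$ it solves
$-\widehat u_n''=(E-\om_n)\widehat u_n$ for $x\ne0$, and it satisfies
\begin{equation}\label{rec}
\frac{\sqrt2}{\alpha}[\widehat u_n'](E,0)
=\sqrt{n+1}\,\widehat u_{n+1}(E,0)+\sqrt n\,\widehat u_{n-1}(E,0).
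\end{equation}

Let $\om_n<\min\Delta$. On each half-line we have
\[
\widehat u_n=c_+(E)e^{ik|x|}+c_-(E)e^{-ik|x|},\qquad k=\sqrt{E-\om_n},
\]
with $c_\pm\in L^2(\Delta)$. So on this half-line $u_n$ is the
restriction of a free wave packet on $\R$. As $t\to\pm\infty$, its norm
on the half-line tends to a weighted $L^2$-norm of $c_\pm$. By
\eqref{vanish}, $u_n=0$. In particular, $u_0=0$.

If $\om_n>\max\Delta$, then
$\widehat u_n=\widehat u_n(E,0)e^{-|x|\sqrt{\om_n-E}}$. Now \eqref{rec}
shows by induction that $u_n=0$ for all $n$. This contradicts $U\ne0$.
Hence $|a(E)|<1$ for a.e. $E>1/2$, and the theorem is proved.

\section{Concluding remarks}\label{conc}

Embedded eigenvalues cannot be excluded in Theorem \ref{main}. If
$\Gamma$ has a loop of length $l$, then the functions
$\sin(2\pi jx/l)\chi_n(q)$ on this loop, extended by zero, are
eigenfunctions for every $\alpha$. We have not decided whether
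eigenvalues can accumulate at a threshold. Theorem \ref{main} does not
depend on the answer.

When a critical vertex is coupled to several oscillators, its thresholds
are in general not formed from the original frequencies. For example, if
$K=2$, then $h_v^\perp$ has the frequency
$(\nu_1^2+\nu_2^2-2|\alpha_v|^2/d_v^2)^{1/2}$.

\appendix

\section{Proof of Theorem \ref{Hv}}\label{apA}

We omit the index $v$. Since $\jxi^2=1+\xi^2\in\CO^2$, interpolation
gives $\|\jxi^rg\|\le C\|g\|_r$ for $0\le r\le2$. So it suffices to
prove (a) and (b) with the weight $\jxi$ in place of $S$.

\subsection{Statements (a) and (b) for $\gamma>0$}
By Mehler's formula, the kernel of $e^{-it(p^2-\gamma^2\xi^2)/2}$ has
modulus $(\gamma/(2\pi|\sinh\gamma t|))^{1/2}$. Since
$\jxi^{-s}\in L^2(\R)$ and $e^{-ith^\perp}$ is unitary, we obtain
\[
\|\jxi^{-s}e^{-itH}\jxi^{-s}\|\le C|\sinh\gamma t|^{-1/2}.
\]
The right-hand side is integrable over $\R$. Writing the resolvent as a
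Laplace transform, we get (a).

The density $\rho_g$ is the Fourier transform of $(e^{-itH}g,g)$.
Therefore $|\rho_g''|\le C\|g\|_s^2$ on $\R$. As $\rho_g\ge0$, the
equality $\rho_g(E)=0$ implies
$\rho_g(\lambda)\le C\|g\|_s^2(\lambda-E)^2$. We use this bound for
$|\lambda-E|<1$, and the equality $\int\rho_g=\|g\|^2$ for the remaining
$\lambda$. This gives (b).

\subsection{Statements (a) and (b) for $\gamma=0$}
In this case $H=\bigoplus_m(p^2/2+\tau_m)$, where the $\tau_m$ are the
eigenvalues of $h^\perp$. They lie outside $\Delta$. The sum of the
terms with $\tau_m>\max\Delta$ has a resolvent which is analytic near
$\Delta$. Each of the finitely many other terms has the resolvent kernel
\[
ik_m^{-1}e^{ik_m|\xi-\xi'|},\qquad k_m=\sqrt{2(z-\tau_m)}.
\]
After multiplication by $\jxi^{-s}$ on both sides, this kernel is
continuous on $\Delta^+$ in the Hilbert--Schmidt norm. This proves (a).

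Let $g_m(\xi)$ be the components of $g$, and $\widehat g_m$ their
Fourier transforms. Then
\[
\rho_g(\lambda)=\sum_{\tau_m<\lambda}k_m^{-1}
\bigl(|\widehat g_m(k_m)|^2+|\widehat g_m(-k_m)|^2\bigr),
\qquad k_m=\sqrt{2(\lambda-\tau_m)} .
\]
If $g\in\gh^{2-s}$, then $\widehat g_m\in H^{2-s}(\R)$. So
$\widehat g_m$ is H\"older continuous with exponent $3/2-s$. If
$\rho_g(E)=0$, then every term of the sum vanishes at $E$. Hence
\[
\rho_g(\lambda)\le C\|g\|_{2-s}^2|\lambda-E|^{3-2s}
\]
in a fixed neighbourhood of $\Delta$. Since $3-2s>1$, statement (b)
follows.

\subsection{Statement (c)}
For $\gamma=0$ this is clear in the Fourier representation. For
$\gamma>0$ put $\xi^\pm=\gamma\xi\pm p$. The commutator $[\xi^+,\xi^-]$
is a non-zero constant, and
\[
\tfrac12(p^2-\gamma^2\xi^2)=-\tfrac14(\xi^+\xi^-+\xi^-\xi^+).
\]
In the representation of $L^2(\R)$ in which $\xi^+$ (or $\xi^-$) is the
independent variable, this operator is a non-zero multiple of the
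generator of dilations. It is reduced by $L^2(0,\infty)$. The Mellin
transform turns its part in this subspace into multiplication by the
independent variable in $L^2(\R)$.

\subsection{Statement (d)}
We use the method of asymptotic observables; for repulsive Hamiltonians
compare \cite{BCHM}. Write $Y(t)=e^{itH}Ye^{-itH}$ for an operator $Y$.
Put $\varrho=\gamma^{-1}\sinh\gamma|t|$, with $\varrho=|t|$ if
$\gamma=0$. On the Schwartz space $\mathcal S$ we have
\[
\xi(t)=\xi\cosh\gamma t+p\,\gamma^{-1}\sinh\gamma t,\qquad
p(t)=\gamma\xi\sinh\gamma t+p\cosh\gamma t ,
\]
with the obvious meaning for $\gamma=0$. The transverse coordinates and
momenta evolve linearly, with bounded coefficients.

Fix the sign, and let $\eta=y(e)(\gamma\xi\pm p)$. By the choice of $e$
we have $V(e)+\gamma^2/2=y(e)^2$. Therefore, as $t\to\pm\infty$,
\begin{equation}\label{obs}
\varrho^{-1}y(t)\psi\to\eta\psi,\qquad
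\varrho^{-2}h(t)\psi\to\eta^2\psi,\qquad\psi\in\mathcal S .
\end{equation}
The space $\mathcal S$ is a core for all these operators, so they
converge in the strong resolvent sense. Hence, for every bounded
continuous function $f$,
\begin{equation}\label{fobs}
f(y(t)/\varrho)\to f(\eta),\qquad f(S(t)/\varrho)\to f(|\eta|)
\qquad\text{strongly};
\end{equation}
see \cite[Theorems VIII.20 and VIII.25]{RS}.

Write $\lambda=f(\lambda)(1+\lambda^2)$ with $f$ bounded. Then
\eqref{obs} and \eqref{fobs} give $\varrho^{-1}S(t)\psi\to|\eta|\psi$
for $\psi\in\mathcal S$. The operators $Y(t)=y(t)S(t)^{-1}$ are
uniformly bounded, and
\[
Y(t)\varrho^{-1}S(t)\psi=\varrho^{-1}y(t)\psi\to\eta\psi .
\]
Hence $Y(t)|\eta|\psi\to\eta\psi$. Since $\ker\eta=\{0\}$, the set
$|\eta|\mathcal S$ is dense, and so $Y(t)\to\operatorname{sgn}\eta$
strongly. The operator $2P-1-yS^{-1}\in\CO^{-2}$ is compact, and $H$ is
purely a.c. Therefore
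$P(t)\to\frac12(1+\operatorname{sgn}\eta)=\Pi^\pm$ strongly.

Finally, let $\psi\in\gh^\pm$. We have
$f_{r/\varrho}(\lambda)=\varrho^{1/2}f_r(\lambda/\varrho)$, so the
integral in (d) equals
\[
\int_0^\infty
\bigl\|f_r(S(t)/\varrho)\psi-f_r(y(t)/\varrho)\psi\bigr\|^2dr .
\]
By \eqref{fobs}, for each $r>0$ both terms converge to
$f_r(|\eta|)\psi=f_r(\eta)\psi$. Moreover,
$\int_0^\infty f_r(\lambda)^2dr=\mathbf 1_{(0,\infty)}(\lambda)$. So
both terms have norm at most $\|\psi\|$ in $L^2((0,\infty);\gh)$, and
their pointwise limit has norm exactly $\|\psi\|$. Hence both converge
to it in the norm of that space. This proves (d).

\section{Proof of Proposition \ref{KL}}\label{apB}

The resolvent bounds imply that $A_j$ is a.c. outside $\Lambda$. They
also imply Kato's estimate \cite[Theorem XIII.30]{RS}:
\begin{equation}\label{kato}
\int_\R\|W_je^{-itA_j}\varphi(A_j)f\|^2dt\le C_\varphi\|f\|^2
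\end{equation}
for every continuous $\varphi$ with compact support in
$\R\setminus\Lambda$. The integrand is uniformly continuous, so it tends
to zero. The vectors $\varphi(A_j)f$ are dense in the a.c. subspace.
This gives \eqref{decay}.

Put $R_j(z)=(A_j-z)^{-1}$ and $R_j=R_j(z_0)$. For $z\notin\R$ we have
\[
R_2(z)J-JR_1(z)=(A_2-z_0)R_2(z)\,W_2XW_1\,(A_1-z_0)R_1(z).
\]
Linear combinations of the functions $(\lambda-z)^{-1}$ are dense in the
space $C_0(\R)$ of continuous functions vanishing at infinity. So
\eqref{decay} yields
\begin{equation}\label{inter}
\bigl(\varphi(A_2)J-J\varphi(A_1)\bigr)e^{-itA_1}P_{a.c.}(A_1)\to0,
\qquad\varphi\in C_0(\R).
\end{equation}

The operator $J'=R_2JR_1$ satisfies $A_2J'-J'A_1=-W_2XW_1$. Take real
functions $\varphi_1,\varphi_2$ as in \eqref{kato}, with $\varphi_2=1$
on the support of $\varphi_1$. Differentiate
\[
\bigl(\varphi_2(A_2)e^{itA_2}J'e^{-itA_1}\varphi_1(A_1)f,\,g\bigr)
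\]
in $t$, and apply the Cauchy--Schwarz inequality and \eqref{kato}. We
see that this expression converges as $t\to\pm\infty$, uniformly for
$\|g\|\le1$. By \eqref{inter}, it follows that
$e^{itA_2}Je^{-itA_1}R_1^2\varphi_1(A_1)f$ converges in norm. The
vectors $R_1^2\varphi_1(A_1)f$ are dense in the a.c. subspace, so the
first limit exists.

This limit intertwines $A_1$ and $A_2$, and hence its range lies in the
a.c. subspace of $A_2$. The hypothesis also holds for $J^*$, with
$\bar z_0$ in place of $z_0$, so the second limit exists. Taking scalar
products shows that the two limits are adjoint to each other.

\end{document}
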